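# A short proof of the uniqueness of the Oseen vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Lamb–Oseen vortex is the only solution of the planar Navier–Stokes equation whose initial vorticity is a Dirac mass. We assume neither smallness nor a sign condition. Earlier proofs rest on Osada's Hölder estimate and on Gaussian bounds for the fundamental solution of a convection–diffusion equation with a critical drift. We use neither. A maximum principle with one explicit barrier shows that the vorticity has a sign. Its second moment is then that of the heat kernel and its entropy is at least that of the heat kernel, so it is Gaussian.

## 1. The theorem

Consider the vorticity equation in $\mathbb R^2$,

$$
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega,\qquad
u(x,t)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}\,\omega(y,t)\,dy. \tag{1}
$$

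As in [GGL], a *solution* is a function $\omega\in C^0((0,T),L^1\cap L^\infty)$ such that

$$
\omega(t)=e^{(t-s)\Delta}\omega(s)-\int_s^t\nabla\cdot e^{(t-r)\Delta}(u\omega)(r)\,dr,\qquad 0<s<t<T. \tag{2}
$$

Let $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$ be the heat kernel. Weak convergence means convergence against continuous functions vanishing at infinity.

**Theorem** (Gallay–Wayne). *Let $T>0$, $K>0$ and $\alpha\in\mathbb R$. Let $\omega$ be a solution with $\|\omega(t)\|_1\le K$ for all $t\in(0,T)$ and $\omega(t)\rightharpoonup\alpha\delta_0$ as $t\to0$. Then $\omega(t)=\alpha G_t$ for all $t\in(0,T)$.*

### Previous proofs

For small $|\alpha|$, uniqueness follows from a Gronwall argument [GMO, K]. Gallay and Wayne [GW] proved the general case using compactness of trajectories in self-similar variables and Lyapunov functions. Gallagher, Gallay and Lions [GGL] gave the two simplest proofs known to me. One uses relative entropy and the logarithmic Sobolev inequality. The other uses rearrangements and Trotter's formula. The extension to all finite measures is due to Gallagher and Gallay [GG], who use the Theorem as an input; see also [BM]. For later accounts see [G] and [DG].

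The hypotheses give no direct control of the sign of $\omega$, of its moments, or even of the tightness of $|\omega(t)|$ as $t\to0$. Both proofs in [GGL] obtain this control by quoting two substantial theorems about the fundamental solution of $\partial_t+u\cdot\nabla-\Delta$:

- its Hölder continuity up to the singular initial time, a result of De Giorgi–Nash type due to Osada [O];
- a pointwise Gaussian upper bound, due to Osada [O] and to Carlen and Loss [CL].

The axisymmetric analogue of Gallay and Šverák [GS] uses results of the same two kinds.

### What is new

The proof below uses neither theorem, and does not introduce the fundamental solution. There are two simplifications.

1. **The sign follows from calculus.** It suffices to show that solutions of the adjoint equation satisfy $\|\nabla\varphi(s)\|_\infty=o(s^{-1/2})$. We prove this by a second derivative test (Section 3). This replaces the De Giorgi–Nash theory.
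2. **No Gaussian bound is needed.** Once the sign is known, Duhamel's formula gives the second moment. We then follow the entropy power $e^S$ instead of the relative entropy. Since $e^S>0$, no estimate on the entropy near $t=0$ is required.

The only named inequality we quote, beyond those of Hölder and Jensen, is the logarithmic Sobolev inequality, which the entropy proof in [GGL] also needs. Every estimate that is uniform as $t\to0$ is proved here. We use no compactness of trajectories, rearrangements, or well-posedness theory for (1).

The individual techniques have known sources. Entropy was brought to this problem in [GW], where the suggestion is credited to Villani and Dolbeault. The adjoint equation is used in [GS]. Doubling of variables in the form used here goes back to Ishii and Lions [IL], and is the analytic counterpart of reflection coupling [LR]. Concave barriers of a similar kind appear in [E, P]. Step 1 is a variant of Nash's argument [N], and Step 4 uses the Delort–Schochet symmetrization [Sc]. That divergence-free drifts increase entropy, compared with the heat flow from symmetric decreasing data, is also shown in [HRR] by rearrangement methods.

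## 2. Standard facts

**Smoothness for positive times.** By the usual parabolic bootstrap, recalled in the Appendix, $\omega\in C^1((0,T),W^{k,1}\cap W^{k,\infty})$ for every $k$. Thus (1) holds classically, and $u$ and its spatial derivatives are bounded on compact time intervals in $(0,T)$. Since $\operatorname{div}u=0$, integration by parts gives, for smooth $\beta$ with $\beta(0)=0$,

$$
\frac d{dt}\int\beta(\omega)=-\int\beta''(\omega)\,|\nabla\omega|^2. \tag{3}
$$

**The adjoint equation.** Let $t\in(0,T)$ and $0\le\psi\in C_c^\infty(\mathbb R^2)$. The linear backward problem

$$
\partial_s\varphi+u\cdot\nabla\varphi+\Delta\varphi=0\quad(0<s\le t),\qquad \varphi(t)=\psi, \tag{4}
$$

has regular bounded coefficients on each interval $[s_0,t]$ with $s_0>0$. It therefore has a solution $\varphi\ge0$ belonging to $C^1((0,t],H^k)$ for every $k$. In particular, $\varphi(x,s)\to0$ as $|x|\to\infty$, uniformly for $s\in[s_0,t]$.

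**The logarithmic Sobolev inequality.** For a smooth probability density $q$ on $\mathbb R^2$ with $q\log q\in L^1$, put

$$
S(q)=-\int q\log q,\qquad I(q)=\int_{\{q>0\}}\frac{|\nabla q|^2}{q}.
$$

Then

$$
I(q)\,e^{S(q)}\ge4\pi e. \tag{5}
$$

This is Stam's form of the inequality [St]. It is [LL, Theorem 8.14] applied to $\sqrt q$, with the free parameter optimized.

## 3. A gradient bound for the adjoint equation

**Lemma.** *Suppose that $|u(x,s)|\le A/\sqrt s$ for some $A>0$. Then the solution of (4) satisfies*

$$
\sqrt s\,\|\nabla\varphi(s)\|_\infty\to0\qquad\text{as }s\to0.
$$

**Proof.** *The barrier.* Put

$$
F(z)=\int_0^z\big(1+e^{A(8A-\zeta)}\big)\,d\zeta,\qquad L=1+e^{8A^2},\qquad \gamma=\frac1{4L}.
$$

For $z>0$ we have $1\le F'\le L$, hence $z\le F(z)\le Lz$. Moreover

$$
4F''+2AF'=2A\big(1-e^{A(8A-z)}\big)<z/4,
$$

because the middle expression is at most $0$ for $z\le8A$ and is less than $2A$ for all $z$.

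Define $\Phi(\rho,s)=Ms^\gamma F(\rho/\sqrt s)$, where $M>t^{1/2-\gamma}\|\nabla\psi\|_\infty$. With $z=\rho/\sqrt s>0$,

$$
\begin{aligned}
\Phi_s+4\Phi_{\rho\rho}+\frac{2A}{\sqrt s}\Phi_\rho
&=Ms^{\gamma-1}\Big(\gamma F-\frac z2F'+4F''+2AF'\Big)\\
&<Ms^{\gamma-1}\Big(\frac z4-\frac z2+\frac z4\Big)=0.
\end{aligned} \tag{6}
$$

*The comparison.* We claim that

$$
Z(x,y,s):=\varphi(x,s)-\varphi(y,s)-\Phi(|x-y|,s)\le0
$$

for all $x,y\in\mathbb R^2$ and $0<s\le t$. This holds when $x=y$. It also holds when $s=t$, by the choice of $M$.

Suppose that $Z$ is positive somewhere in $\mathbb R^2\times\mathbb R^2\times[s_0,t]$, where $s_0>0$. On this time interval $\varphi$ vanishes at infinity and $\Phi\to\infty$ as $\rho\to\infty$, both uniformly. Hence $Z$ attains a positive maximum there, at a point $(x,y,s)$ with $x\ne y$ and $s<t$.

Put $n=(x-y)/|x-y|$. At the maximum,

$$
\partial_sZ\le0,\qquad \nabla\varphi(x)=\nabla\varphi(y)=\Phi_\rho\,n.
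$$

The second derivative test along the lines $h\mapsto(x+hn,\,y-hn)$ and $h\mapsto(x+hn^\perp,\,y+hn^\perp)$ gives

$$
\partial_n^2\varphi(x)-\partial_n^2\varphi(y)\le4\Phi_{\rho\rho},\qquad
\partial_{n^\perp}^2\varphi(x)-\partial_{n^\perp}^2\varphi(y)\le0.
$$

Adding these, $\Delta\varphi(x)-\Delta\varphi(y)\le4\Phi_{\rho\rho}$. Since $\Phi_\rho>0$, equation (4) yields

$$
\begin{aligned}
0\le-\partial_sZ&=\Phi_s+\Delta\varphi(x)-\Delta\varphi(y)+\Phi_\rho\,\big(u(x)-u(y)\big)\cdot n\\
&\le\Phi_s+4\Phi_{\rho\rho}+\frac{2A}{\sqrt s}\Phi_\rho .
\end{aligned}
$$

This contradicts (6) and proves the claim. As $F(z)\le Lz$, we conclude that $\sqrt s\,\|\nabla\varphi(s)\|_\infty\le MLs^\gamma$. ∎

## 4. Proof of the Theorem

### Step 1. The velocity bound

Let $Y(t)=\int\omega(t)^4$, which is nonincreasing by (3). Where $Y>0$, consider the probability density $q=\omega^4/Y$. It is bounded and $q^{1/4}\in L^1$, so $q\log q\in L^1$. By (3) and Jensen's inequality,

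$$
Y'=-12\int\omega^2|\nabla\omega|^2=-\tfrac34\,Y I(q),\qquad
S(q)\le\tfrac43\log\int q^{1/4}\le\log\big(K^{4/3}Y^{-1/3}\big).
$$

So (5) gives $(Y^{-1/3})'=\frac14Y^{-1/3}I(q)\ge\pi eK^{-4/3}$. Integrating, we get $\|\omega(t)\|_4\le Kt^{-3/4}$.

Split the integral in (1) at $|x-y|=\sqrt t$ and apply Hölder's inequality to the inner part. This gives

$$
\|u(t)\|_\infty\le Ct^{1/4}\|\omega(t)\|_4+Ct^{-1/2}\|\omega(t)\|_1\le\frac A{\sqrt t},\qquad A=2CK, \tag{7}
$$

where $C$ is an absolute constant.

### Step 2. Duhamel's formula from time zero

Let $s\to0$ in (2). The first term tends pointwise to $\alpha G_t$, because $G_{t-s}\to G_t$ uniformly, $\|\omega(s)\|_1\le K$ and $\omega(s)\rightharpoonup\alpha\delta_0$. The integral converges in $L^1$, because by (7) its integrand has $L^1$ norm $O\big((t-r)^{-1/2}r^{-1/2}\big)$. Hence, for every bounded $\chi\in C^1(\mathbb R^2)$ with bounded gradient,

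$$
\int\omega(t)\chi=\alpha\int G_t\,\chi+\int_0^t\!\!\int(u\omega)(r)\cdot e^{(t-r)\Delta}\nabla\chi\,dx\,dr. \tag{8}
$$

Taking $\chi=1$ gives $\int\omega(t)=\alpha$.

### Step 3. The sign

Fix $t$ and $0\le\psi\in C_c^\infty$, and let $\varphi\ge0$ solve (4). By (1), (4) and integration by parts, $\int\omega(s)\varphi(s)$ does not depend on $s$. Apply (8) at time $s$ with $\chi=\varphi(s)$. By (7) and the Lemma,

$$
\Big|\int\omega(t)\psi-\alpha\int G_s\,\varphi(s)\Big|\le2AK\sqrt s\,\|\nabla\varphi(s)\|_\infty\longrightarrow0\qquad(s\to0).
$$

If $\alpha=0$, this shows that $\omega(t)=0$, and the Theorem is proved. If $\alpha\ne0$, it shows that $\alpha^{-1}\int\omega(t)\psi\ge0$ for every such $\psi$. Thus

$$
p(t):=\omega(t)/\alpha
$$

is a probability density for every $t\in(0,T)$.

### Step 4. The second moment

Apply (8) to $\chi_R(x)=R^2(1-e^{-|x|^2/R^2})$, which increases to $|x|^2$ as $R\to\infty$. Since $\nabla\chi_R=2xe^{-|x|^2/R^2}$, the vector fields $b=e^{(t-r)\Delta}\nabla\chi_R$ are Lipschitz uniformly in $R$ and $r$, and they converge pointwise to $2x$.

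The Biot–Savart kernel is odd, so the last term of (8) equals

$$
\frac1{4\pi}\int_0^t\!\!\iint\frac{\big(b(x)-b(y)\big)\cdot(x-y)^\perp}{|x-y|^2}\,\omega(x,r)\,\omega(y,r)\,dx\,dy\,dr.
$$

The fraction is uniformly bounded. It tends to zero because $(x-y)\cdot(x-y)^\perp=0$. By dominated convergence the whole term tends to zero. Monotone convergence in the other two terms of (8) now gives

$$
\int|x|^2p(t)=\int|x|^2G_t=4t. \tag{9}
$$

### Step 5. The entropy

The entropy $S(t):=S(p(t))$ is finite, because $p(t)$ is bounded and $-p\log p\le|x|^2p+e^{-|x|^2}$.

Identity (3) also holds with $p$ in place of $\omega$. Use it with $\beta(p)=p\log(p+\varepsilon)$. As $\varepsilon\downarrow0$,

$$
\beta(p)\downarrow p\log p,\qquad \beta''(p)=\frac{p+2\varepsilon}{(p+\varepsilon)^2}\uparrow\frac1p,
$$

and $\nabla p=0$ wherever $p=0$. Monotone convergence therefore gives

$$
S(t)-S(s)=\int_s^tI(p(r))\,dr,\qquad 0<s<t<T.
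$$

So $e^S$ is locally absolutely continuous, and (5) says that $(e^S)'\ge4\pi e$ almost everywhere. Since $e^{S(s)}>0$ for every $s>0$, we obtain

$$
S(t)\ge\log(4\pi et). \tag{10}
$$

By (9) and (10),

$$
\int\Big(p\log\frac p{G_t}-p+G_t\Big)=-S(t)+\log(4\pi t)+\frac1{4t}\int|x|^2p\le0.
$$

The integrand on the left is nonnegative and vanishes only where $p=G_t$. Hence $p(t)=G_t$, that is, $\omega(t)=\alpha G_t$. ∎

## Appendix. Smoothness for positive times

This routine fact is also used in the earlier proofs. We recall the argument for completeness.

For integers $k\ge0$, let $X^k=W^{k,1}\cap W^{k,\infty}$. Let $X^{k+1/2}$ be the space with norm

$$
\|f\|_{X^k}+\sup_{h\ne0}|h|^{-1/2}\|f(\cdot+h)-f\|_{X^k}.
$$

The Biot–Savart operator maps $X^0$ boundedly into $L^\infty$ and commutes with translations. Hence $\|u\omega\|_{X^\sigma}\le C_\sigma\|\omega\|_{X^\sigma}^2$ for $\sigma=0,\frac12,1,\dots$

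The heat kernel satisfies

$$
\|\nabla G_\tau(\cdot+h)-\nabla G_\tau\|_1\le C|h|^{1/2}\tau^{-3/4},\qquad
\int\nabla^2G_\tau=0,\qquad
\int|h|^{1/2}|\nabla^2G_\tau(h)|\,dh=C\tau^{-3/4}.
$$

Therefore $\nabla e^{\tau\Delta}$ maps $X^\sigma$ to $X^{\sigma+1/2}$ with norm $O(\tau^{-3/4})$ as $\tau\to0$, and this singularity is integrable.

By (2) and induction on $\sigma$, the function $\omega$ is locally bounded on $(0,T)$ with values in every $X^\sigma$. It is continuous in $X^0$, and so by interpolation it is continuous in every $X^k$. Differentiating (2) gives (1) and $\omega\in C^1((0,T),X^k)$.
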